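\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}

\begin{document}
\title[Denominators of $D$--module generation]{Denominators of $D$--module generation over the integers via Frobenius descent}
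\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $R$ be smooth over $\ZZ$ and let $H$ be a localization $R_f$ or a local cohomology module of $R$. I study the denominators needed to obtain the elements of $H$ of pole order $k$ from fixed generators by integral differential operators. Away from finitely many primes they divide $\lcm(1,\dots,ck)^g$, where $F_g$ is the first step of the Hodge filtration that generates $H\otimes\QQ$. The exponent $g$ is attained for every $H$ and at every large prime. The proof carries out Frobenius descent integrally on a log resolution.
\end{abstract}

\maketitle

\section{The Hodge filtration governs the denominators of $f^{-k}$}

Let $R$ be a domain which is smooth of relative dimension $n$ over $\ZZ$. Let $D$ be its ring of differential operators, divided powers included. For $0\neq f\in R$ there are two generation theorems. Modulo a prime, $f^{-1}$ generates $R_f$ over $D$ \cite{AL,Bli,ABL}. Over $\QQ$ some power $f^{-m}$ generates, by the Bernstein--Sato equation. That equation produces $f^{-k}$ with the denominator $b_f(-m-1)\cdots b_f(-k)$, which grows like a power of $k!$. The true denominators are much smaller, and they are controlled by Hodge theory.

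Local cohomology can be treated at the same time. Let $f_1,\dots,f_r$ be nonzero elements generating an ideal $I$, and put
\[
 X=\Spec R,\qquad U=X\setminus V(I),\qquad H=H^i(U,\cO_U).
\]
Thus $H=R_f$ if $I=(f)$ and $i=0$, and $H=H^{i+1}_I(R)$ if $i\geq1$.\footnote{The remaining module $H^1_I(R)$ is $H^0(U,\cO_U)/R$. Since $1\in F_0$, the results pass to this quotient unchanged.} The \v Cech complex $\check C=\bigoplus_{J\neq\emptyset}R_{f_J}$, where $f_J=\prod_{j\in J}f_j$, has the subcomplexes $\check C_k=\bigoplus f_J^{-k}R$. Let $H_k\subseteq H$ be the image of $H^i(\check C_k)$. These are the classes of pole order at most $k$.

The holonomic module $H\otimes\QQ$ carries Saito's Hodge filtration $F_0\subseteq F_1\subseteq\cdots$, indexed as in \cite{MP1,MP2}. Let
\[
 g=\min\{\,k\geq0 \mid F_k \text{ generates } H\otimes\QQ \text{ over } D\otimes\QQ\,\}.
\]

\begin{theorem}\label{thm.main}
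Let $L\subseteq H$ be a finitely generated $D$--submodule with $L\otimes\QQ=H\otimes\QQ$. Let $d_k$ be the least positive integer with $d_kH_k\subseteq L$. There is an integer $c\geq1$ such that for all but finitely many primes $p$:
\begin{enumerate}
\item $v_p(d_k)\leq g\lfloor\log_p(ck)\rfloor$ for all $k\geq1$;
\item $v_p(d_k)\geq g$ for all $k\geq cp$.
\end{enumerate}
\end{theorem}

In other words, after inverting one integer,
\[
 \prod_{p\leq k/c}p^{\,g}\quad\Big|\quad d_k\quad\Big|\quad \lcm(1,\dots,ck)^g\qquad\text{for all }k.
\]
In particular the Hodge theoretic number $g$ equals $v_p(d_{cp})$ for \emph{every} large prime $p$. There is no hypothesis on the singularities of $V(I)$, and no ordinarity is assumed.

The closest earlier results known to me are the following. For a smooth projective hypersurface, Abbott, Kedlaya and Roe \cite{AKR} bound logarithmically the denominators arising from pole reduction in de Rham cohomology. Bounds by powers of $\lcm(1,\dots,ck)$ also occur for Taylor coefficients of $G$--functions \cite{FR}. The module $H$ has no $p$--torsion for large $p$ \cite{BBLSZ}, and there is a Bernstein--Sato theory modulo $p^m$ \cite{BQ}. Closest in method is Dodd's version of Mazur's theorem for mixed Hodge modules \cite{Dod}, which compares $p$--adically completed lattices of levels $0$ and $1$. Theorem \ref{thm.main} concerns the uncompleted module, and its proof involves all levels.

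The proof has two ingredients. To state them I fix some notation. Both $g$ and $v_p(d_k)$ are the maxima of the corresponding numbers on a finite affine cover. So I assume that $R$ has \'etale coordinates $x_1,\dots,x_n$, and write $\partial^{[a]}=\partial^a/a!$. Multiplication by $dx$ and transposition of operators identify $H$ with the \emph{right} $D$--module $H^i(U,\omega_U)$. This identification is used from now on. Let $W=\bigoplus R\,\partial^a\subseteq D$, with its order filtration $F$.

After inverting an integer there is a projective log resolution $\pi\colon Y\to X$ which is an isomorphism over $U$. Write $I\cO_Y=\cO_Y(-G)$ and $E=G_{\mathrm{red}}$, a relative simple normal crossing divisor. For a left $W$--module $S$ and a divisor $A\geq0$ supported on $E$ put
\[
 \cC(S)(A)=\Omega_Y^{n+\bullet}(\log E)(A)\otimes_RS .
\]
This complex lives in degrees $-n,\dots,0$, and $d(\alpha\otimes s)=d\alpha\otimes s+\sum dx_j\wedge\alpha\otimes\partial_js$. I omit $A$ if it is zero. If $S$ is filtered, $F_k\cC(S)$ is the subcomplex with coefficients $F_{k-s}S$ in degree $-s$. If $S\subseteq D$, the \emph{evaluation} $\alpha\otimes P\mapsto\alpha P$ in degree $0$ maps $\cC(S)(A)$ to $\omega_Y(*E)$, whose $i$th cohomology is $H$.

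The first ingredient is Saito's theory, in the form given by Musta\c t\u a and Popa.

\begin{theorem}[\cite{Sai1,Sai2}, {\cite[\S\S3--4]{MP2}}]\label{thm.hodge}
After tensoring with $\QQ$ the following hold for every $i$.
\begin{enumerate}
\item Evaluation identifies $\HH^i(\cC(W))$ with $H$, and $\HH^i(F_k\cC(W))$ with $F_kH$.
\item The module $\gr^FH$ is zero or Cohen--Macaulay of dimension $n$ over $\gr W=R[\xi_1,\dots,\xi_n]$.
\item The complex $\check C$, with the Hodge filtration on each term, is strict and induces the Hodge filtration of $H$.
\end{enumerate}
\end{theorem}

From here on $p$ is a \emph{large} prime. This means that $p$ avoids a finite set which depends only on fixed data in characteristic zero, and never on the variables $k$ and $e$. Everything is localized at $p$, and a bar denotes reduction modulo $p$.

Put $M=\HH^i(\cC(W))$. By generic freeness the cohomology of $\gr^F\cC(W)$ has no $p$--torsion. By induction on $k$, the connecting maps of the filtration vanish, since they do so rationally. Hence $M$ is torsion free and embeds in $H$. It is filtered by $F_kM=\HH^i(F_k\cC(W))$ with torsion free quotients, and all this commutes with reduction modulo $p$. Since $p$ is large, we also have that $\gr\overline M$ is zero or Cohen--Macaulay of dimension $n$, and
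\[
 M=F_gM\cdot W,\qquad L=M\cdot D.
\]

Let $D_e\subseteq D$ be generated by $R$ and the $\partial_j^{[p^l]}$ with $l\leq e$. This is Berthelot's noetherian ring of operators of level $e$ \cite{Ber1}, and $D_0=W$. The second ingredient is an integral form of Frobenius descent, proved in Section \ref{sec.descent}. In it $C$ denotes the Cartier operator.

\begin{theorem}\label{thm.tower}
For large $p$ the module $H$ is torsion free. It is the union of a chain $M=L_0\subseteq L_1\subseteq\cdots$, with $L_e$ a finitely generated $D_e$--module, having the following properties.
\begin{enumerate}
\item If the coefficients of $A$ are less than $p^{e+1}$, then $L_e$ contains the image of $H^i(Y,\omega_Y(E+A))$.
\item $L_{e+1}=(L_{e+1}\cap p^{-g}L_e)\,D_{e+1}+pL_{e+1}$.
\item For some $m\geq1$ independent of $p$, the image of the composite
\[
 H^i(Y,\omega_Y(pmG))\xrightarrow{\ C\ }H^i(\overline Y,\omega_{\overline Y}(mG))=H^i(Y,\omega_Y(mG))/p\longrightarrow\overline M
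\]
contains $F_g\overline M$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of Theorem \ref{thm.main}(1)]
The $D_{e+1}$--module $Q=L_{e+1}/L_eD_{e+1}$ is finitely generated and torsion, so a power of $p$ kills it. Theorem \ref{thm.tower}(2) gives $p^gQ=p^{g+1}Q$. Hence $p^gQ=0$, and by induction
\[
 p^{ge}L_e\subseteq MD_e\subseteq L .
\]

It remains to locate $H_k$ in the chain. The $f_j^k$ generate $\cO_Y(-kG)$, so their Koszul complex on $Y$ is exact. This says that $\omega_Y(rkG)$ is resolved by the complex
\[
 \bigoplus_{J\neq\emptyset}f_J^{-k}\,\omega_Y\bigl((r-|J|)kG\bigr)
\]
with the \v Cech differential. Pullback of forms maps $\check C_k$ to this complex. Therefore $H_k$ lies in the image of $H^i(Y,\omega_Y(rkG))$. Let $c$ be at least $r$ times the largest coefficient of $G$. Then Theorem \ref{thm.tower}(1) gives $H_k\subseteq L_e$ for $e=\lfloor\log_p(ck)\rfloor$.
\end{proof}

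For a polynomial the result reads as follows, in terms of left modules.

\begin{corollary}
Let $0\neq f\in\ZZ[x_1,\dots,x_n]$ with $n\geq2$, and let $g$ be as above for $H=R_f$. Then $g\leq n-2$, and there are $N,c\geq1$ such that
\[
 \lcm(1,\dots,ck)^g\,f^{-k}\in D[1/N]\cdot f^{-g-1}\qquad\text{for all }k.
\]
Consequently, for $h\in\ZZ[x]$ the form $\lcm(1,\dots,ck)^g\,h\,dx/f^k$ is cohomologous over $\QQ$ to a form $h'dx/f^{g+1}$ with $h'\in\ZZ[1/N][x]$.
\end{corollary}

\begin{proof}
The Hodge filtration of $R_f\otimes\QQ$ is generated at level $n-2$, and $F_g\subseteq f^{-g-1}R\otimes\QQ$; see \cite{MP1}. So Theorem \ref{thm.main} applies to $L=Df^{-g-1}$. The last assertion follows by integration by parts.
\end{proof}

\begin{remark}
The logarithm in the upper bound cannot be improved in general. For $f=x_1x_2+x_3x_4$ one has $(\partial_1\partial_2+\partial_3\partial_4)^mf^{-2}=m!\,(m+1)!\,f^{-m-2}$, that is
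\[
 f^{-m-2}=\sum_{a=0}^m\Bigl(\int_0^1t^a(1-t)^{m-a}dt\Bigr)\,\partial_1^{[a]}\partial_2^{[a]}\partial_3^{[m-a]}\partial_4^{[m-a]}f^{-2}.
\]
The least common denominator of these integrals is $\lcm(1,\dots,m+1)$. The form $(x_1x_2)^a(x_3x_4)^{m-a}dx/f^{m+2}$ is cohomologous to the $a$th integral times $dx/f^2$, which is not exact. So for $L=Df^{-2}$ one gets exactly $d_k=\lcm(1,\dots,k-1)$. For general $H$ I do not determine the precise growth of $v_p(d_k)$ as $k\to\infty$ with $p$ fixed.

Some primes must be excluded. For $f=x(x-p)$ and $L=Df^{-1}$, partial fractions show that $v_p(d_k)\geq k-1$.
\end{remark}

\section{The exponent $g$ is attained}

Assume $g\geq1$. The lower bound comes from a lift of the Cartier operator which moves $F_g$ into $F_{g-1}$ modulo $p^g$. This is a form of the divisibility of Frobenius on the Hodge filtration, as in \cite{FM}.

A hat denotes $p$--adic completion, and $\omega=R\,dx$. Let $\varphi$ be the Frobenius lift on $\widehat R$ with $\varphi(x_j)=x_j^p$, and let $\psi\colon\widehat\omega\to\widehat\omega$ be its trace. For $0\leq a_j<p$ it sends $x^a\varphi(h)\,dx$ to $h\,dx$ if all $a_j=p-1$, and to zero otherwise. It lifts $C$ and extends to $\widehat{\omega_f}$. Let $M_f\subseteq\omega_f$ be the filtered lattice $M$ for the ideal $(f)$ and $i=0$.

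\begin{lemma}\label{lem.div}
Fix $f\neq0$ and $m,j\geq0$. For large $p$,
\[
 \psi(f^{-m}\omega)\subseteq F_jM_f+p^{j+1}\widehat{\omega_f}.
\]
\end{lemma}

\begin{proof}
Take $(Y,E)$ for the ideal $(f)$. For each component $E_l$ write $\cO(E_l)$ as a quotient $\mathcal L\otimes\mathcal L'^{-1}$ of globally generated line bundles. The equation of $E_l$ then maps $Y$ to the total space of $\cO(1,-1)$ over a product of two projective spaces. Combine these maps with a projective embedding. This gives a closed embedding $\iota\colon Y\to V=X\times V_0$ over $X$, where $V_0$ is smooth toric and each $E_l$ is the preimage of a toric prime divisor $\Delta_l$. Put $\Delta=\sum\Delta_l$. Let $\mathcal J$ be the ideal of $Y$, and let $Y_j$ be defined by $\mathcal J^{j+1}$.

Over $U$ the scheme $Y_j$ is finite and flat. So there is a trace map
\[
 \mathrm{tr}\colon H^0(\omega_{Y_j}(\Delta))\to\omega_f .
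\]
I claim that its image lies in $F_jM_f$. As $p$ is large, this can be checked over $\QQ$. Local equations of $Y$ and of the $\Delta_l$ are part of a coordinate system on $V$. Hence the subsheaf $\omega_{Y_j}(\Delta)$ of $\iota_+\omega_Y(*E)$ is obtained from $\omega_Y(E)$ by operators of order at most $j$, so it lies in the $j$th step of the Hodge filtration. A global section of that step defines an element of the $j$th step of the filtered direct image to $X$. This direct image is $\pi_+\omega_Y(*E)=\omega_f$, and over $U$ the element is the trace. This proves the claim.

Now work modulo $p^{j+1}$. The product of $\varphi$ with the toric Frobenius of $V_0$ pulls $\mathcal J$ back into $\mathcal J+(p)$. So it restricts to a finite map $\Phi\colon Y\to Y_j$ covering $\varphi$, with $\Phi^*\Delta=pE$. Its trace is a map $\Phi_*\omega_Y(pE)\to\omega_{Y_j}(\Delta)$. A form $\alpha\in f^{-m}\omega$ is a section of $\omega_Y(pE)$, so it yields a section $\beta$ of $\omega_{Y_j}(\Delta)/p^{j+1}$. By transitivity of traces over $U$ we have $\mathrm{tr}(\beta)=\psi(\alpha)$. Finally $\beta$ lifts to an integral section, because $H^1(\omega_{Y_j}(\Delta))$ has no $p$--torsion.
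\end{proof}

The module $H$ can be $p$--divisible, so its own completion is of no use here. The next step replaces it by $\widehat M$.

\begin{lemma}\label{lem.psi}
For large $p$ there is a $\ZZ_{(p)}$--linear map $\Psi\colon H\to\widehat M[1/p]$ with these properties.
\begin{enumerate}
\item If $P\in D$ has order $\leq d$, there are $Q_a\in\widehat R\otimes_RD$ of order $\leq d$ with $\Psi(uP)=\sum_{0\leq a_j<p}\Psi(x^au)\,Q_a$ for all $u\in H$.
\item $\Psi(F_gM)\subseteq F_{g-1}M+p^g\widehat M$.
\item $F_gM\subseteq\Psi(H_{pm})+p\widehat M$, with $m$ as in Theorem \ref{thm.tower}(3).
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f$ be one of the $f_J$. For fixed $\mu$ and large $p$ one has
\begin{equation}\label{eq.bs}
 p^{\lfloor l/2\rfloor}f^{-\mu-l}\omega\subseteq M_f\qquad\text{for all }l\geq0.
\end{equation}
Indeed, we may increase $\mu$ until $-\mu$ lies below all roots of $b_f$. Then $f^{-\mu}\omega\subseteq M_f$, and $\prod_{t=1}^lb_f(-\mu-t)$ multiplies $f^{-\mu-l}\omega$ into $M_f$. The roots of $b_f$ are rational \cite{Kas}. So the valuation of this product is at most $c_0l/(p-1)$, with $c_0$ independent of $p$ and $l$.

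Let $B_f\subseteq\widehat{\omega_f}$ consist of the sums $\sum_{l\geq0}p^lf^{-\mu-l}\alpha_l$, with $\alpha_l\in\omega$ and $\mu$ arbitrary. By \eqref{eq.bs} such a series also converges in $\widehat{M_f}[1/p]$. If its sum in $\widehat{\omega_f}$ is zero, its partial sums lie in $f^{-\mu-l}\omega\cap p^l\omega_f=p^lf^{-\mu-l}\omega$, so they tend to zero in $\widehat{M_f}[1/p]$ as well. We obtain a map $\sigma\colon B_f\to\widehat{M_f}[1/p]$, linear over $\widehat R\otimes_RD$. Writing $f^p=\varphi(f)-p\delta$ and expanding gives
\begin{equation}\label{eq.exp}
 \psi(f^{-p\mu}\omega)\subseteq\sum_{l\geq0}p^lf^{-\mu-l}\omega\subseteq B_f .
\end{equation}

By Theorem \ref{thm.hodge}(3) and generic freeness, the $M_{f_J}$ form a strict filtered subcomplex $\check M$ of $\check C$ with cohomology $(M,F)$. Its graded terms and graded cohomology are torsion free. Hence the completion of $\check M$ has cohomology $\widehat M$. Define $\Psi$ as the map induced by $\sigma\psi$ on \v Cech cohomology.

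(1) Put $\iota_a(h\,dx)=x^{p-1-a}\varphi(h)\,dx$. Then $\alpha=\sum_a\iota_a\psi(x^a\alpha)$ for every form $\alpha$. Take for $Q_a$ the map $\beta\mapsto\psi(\iota_a(\beta)P)$. Its commutator with $h$ is obtained by replacing $P$ with its commutator with $\varphi(h)$. So $Q_a$ is a differential operator of order at most $d$.

(2) Represent $u\in F_gM$ by a cocycle in $F_g\check M\subseteq\check C_{g+1}$, and let $\alpha$ be one of its entries. By Lemma \ref{lem.div} there is $v\in F_{g-1}M_f\subseteq f^{-g}\omega$ with $\psi(\alpha)\equiv v$ modulo $p^g$. Together with \eqref{eq.exp} for $\mu=1$ this gives
\[
 \psi(\alpha)-v\in p^g\sum_{l\geq0}p^lf^{-g-1-l}\omega .
\]
By \eqref{eq.bs}, $\sigma\psi(\alpha)\in F_{g-1}M_f+p^g\widehat{M_f}$. So $\Psi(u)$ lies in $\widehat M$ and vanishes in
\[
 H^i\bigl(\check M/(F_{g-1}\check M+p^g\check M)\bigr)=M/(F_{g-1}M+p^gM).
\]

(3) The inclusions $\omega_Y(kG)\subseteq f_j^{-k}\omega_Y$ and the trace $R\pi_*\omega_Y\to\omega_X$ give maps $H^i(Y,\omega_Y(kG))\to H^i(\check C_k)$. They are compatible with the maps to $H$. Modulo $p$ they commute with $C$, by transitivity of traces. Hence for $u\in F_gM$, Theorem \ref{thm.tower}(3) provides a cocycle $z\in\check C_{pm}$ such that $C(\bar z)\in\check C_m/p$ represents $\bar u$ in $H^i(\check M/p)$. By \eqref{eq.exp} and \eqref{eq.bs} with $\mu=m$, the cochain $\sigma\psi(z)$ is integral and reduces to $C(\bar z)$. So $\Psi([z])\equiv u$ modulo $p\widehat M$.
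\end{proof}

Nakayama's lemma fails for $D$. The substitute is the convergence of the solutions of Gauss--Manin systems, which goes back to Dwork.

\begin{lemma}\label{lem.sol}
For large $p$ there are a $D$--module $\cS$ over $\QQ_p$, with norms $\|\cdot\|_\rho$ for $0<\rho<1$, and a nonzero $D$--linear map $\lambda\colon H\otimes\QQ\to\cS$ such that:
\begin{enumerate}
\item $\lambda(F_{g-1})=0$;
\item an operator of order $\leq d$ in $D$ has norm at most $\rho^{-d}$ for $\|\cdot\|_\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
I use left modules in this proof. By the definition of $g$, the module $H\otimes\overline\QQ$ has a simple quotient $Q$ in which $F_{g-1}$ vanishes. Let $Z$ be its support. Shrink $X_{\overline\QQ}$ around the generic point of $Z$. Then there are coordinates $y=(y',y'')$ with $Z=\{y''=0\}$, and by Kashiwara's equivalence $Q$ is the direct image of a connection $\cE$ on $Z$.

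This connection is of geometric origin. Indeed, $Q$ is a constituent of the cohomology of $\pi_+\cO_Y(*E)$. The composition factors of $\cO_Y(*E)$ come from the structure sheaves of the closed strata $E'$ of $(Y,E)$. By the decomposition theorem, $Q$ is a shifted summand of some $\pi_+\cO_{E'}$. By proper base change, the local system of $\cE$ occurs in the cohomology of the fibers of $E'$ over $Z$. Resolve the generic fiber, induct on its dimension, and shrink $Z$. The local system then occurs in the cohomology of a smooth projective family over $Z$, defined over $\overline\QQ$. By semisimplicity \cite[4.2]{Del} and the Riemann--Hilbert correspondence, $\cE$ embeds in the Gauss--Manin connection of this family. The embedding exists over $\overline\QQ$, since horizontal maps commute with extension of constants.

Choose a point of $Z$ as the origin of the coordinates. All these data have good reduction at a place above any large $p$. Let $K$ be the completion of a number field of definition at that place, and let $\mathcal A$ be the ring of series in $K[[y']]$ converging on the open unit polydisc. The Gauss--Manin connection is trivial over $\mathcal A$; see \cite[3.1]{Kat2} and \cite[\S3]{Ogu}. So there is a nonzero horizontal map $\cE\to\mathcal A$. It induces a map
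\[
 \lambda\colon H\otimes\QQ\longrightarrow Q\longrightarrow\cS=\bigoplus_{b_j\geq1}\mathcal A\cdot(y'')^{-b},
\]
where $\cS$ is the tensor product of $\mathcal A$ with the top local cohomology of $K[y'']$. The map $\lambda$ is nonzero because the image of $H$ generates $Q$ over the functions.

Let $\|\cdot\|_\rho$ be the maximum of the Gauss norms of radius $\rho$ of the coefficients. An operator of order $\leq d$ in $D$ acts as $\sum_{|a|\leq d}h_a\partial_y^{[a]}$, with integral power series $h_a$. This gives (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(2)]
Take $c\geq m$, and suppose that $p^{g-1}H_{pm}\subseteq L$. Let $u_1,\dots,u_s$ generate $F_gM$ over $R$. They generate $M$ over $W$ and $L$ over $D$. By Lemma \ref{lem.psi}(3) there are $w_l\in H_{pm}$ with $\Psi(w_l)\equiv u_l$ modulo $p\widehat M$. Write $p^{g-1}w_l=\sum_hu_hP_{hl}$, with operators $P_{hl}\in D$ of order at most $d$. Lemma \ref{lem.psi}(1),(2) give
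\begin{equation}\label{eq.rel}
 p^{g-1}u_l\in\sum_Q\bigl(F_{g-1}M+p^g\widehat M\bigr)\,Q ,
\end{equation}
where $Q$ runs through finitely many elements of $\widehat R\otimes_RD$ of order at most $d$.

Let $\rho^p\geq|p|$. Then $\partial^b=b!\,\partial^{[b]}$ has norm at most $\rho^{-np}$ on $\cS$, for every $b$. Therefore
\[
 \gamma:=\sup_{u\in M}\|\lambda(u)\|_\rho\leq\rho^{-np}\max_l\|\lambda(u_l)\|_\rho<\infty .
\]
So $\lambda$ extends continuously to $\widehat M[1/p]$, with values in the completion of $\cS$. Applying it to \eqref{eq.rel} gives $\|\lambda(u_l)\|_\rho\leq|p|\rho^{-d}\gamma$. Hence $\gamma\leq|p|\rho^{-d-np}\gamma$. For $\rho$ close to $1$ this forces $\gamma=0$, contrary to $\lambda\neq0$. Thus $v_p(d_{pm})\geq g$, and $d_{pm}$ divides $d_k$ for $k\geq pm$.
\end{proof}

\section{Frobenius descent over the integers}\label{sec.descent}

This section proves Theorem \ref{thm.tower}. On a de Rham complex, Frobenius descent is performed by the d\'ecalage operator $\eta$, which requires neither a completion nor a lift of Frobenius.\footnote{This use of $\eta$ is due to Berthelot and Ogus \cite[Chapter 8]{BO}, and its iteration appears in \cite{BLM}. Frobenius descent for the rings $D_e$ is due to Berthelot \cite{Ber2}. The final lifting argument follows the pattern of Mazur's theorem. For $e=0$ its conclusion is, after completion, closely related to \cite{Dod}.}

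Recall Deligne's construction \cite[1.3.3--1.3.4]{Del}. For a complex with a decreasing filtration $\cK^t$, the d\'ecalage $\mathrm{Dec}^k$ consists in degree $-s$ of the $y\in\cK^{k-s}$ with $dy\in\cK^{k-s+1}$. The natural surjection from $\mathrm{Dec}^k/\mathrm{Dec}^{k+1}$ to the \emph{$E_1$--complex}, which has terms $\mathcal H^{-s}(\cK^{k-s}/\cK^{k-s+1})$, is a quasi-isomorphism. If $\cK$ is torsion free and $\cK^t=p^t\cK$ for $t\in\ZZ$, then $\mathrm{Dec}^k=p^k\eta\cK$, where
\[
 (\eta\cK)^{-s}=\{\,y\in p^{-s}\cK^{-s}\mid dy\in p^{1-s}\cK^{1-s}\,\}.
\]
For complexes in degrees $-n,\dots,0$ we have $\cK\subseteq\eta\cK\subseteq p^{-n}\cK$, with $\eta\cK=\cK$ in degree $0$.

Next I recall descent modulo $p$. Put $q=p^e$. The ring $D_e$ has the left $R$--basis $\partial^{[a]}(\partial^{[q]})^b$ with $a_j<q$, and $(\partial_j^{[q]})^p$ is a unit times $p\,\partial_j^{[pq]}$ \cite[2.2]{Ber1}. For $l\leq e$, the $\partial^{[a]}$ with $a_j<p^l$ span a subring $\mathcal A_l\cong\End_{\overline R^{p^l}}(\overline R)$ of $\overline D_e$.

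For a left $\overline D_e$--module $T$, let $T^{(l)}$ be the part killed by the $\partial^{[a]}\in\mathcal A_l$ with $a\neq0$. Let $h\in\overline R$ act on it as $h^{p^l}$. By Frobenius descent \cite[Proposition 3.1]{Bli}, $T=F^{l*}T^{(l)}$. In particular $T\mapsto T^{(l)}$ is exact and preserves flatness over $\overline R$. The operators $\partial_j^{[p^l]}$ make $T^{(l)}$ a $\overline W$--module, whose $p$--curvature vanishes if $l<e$.

Put $T_e=(\overline D_e)^{(e)}$. For $a_j<q$ define $\eps_a\in\mathcal A_e$ by $\eps_a(\sum_{b_j<q} x^bh_b^q)=h_a^q$. Then $1=\sum x^a\eps_a$ and $T_e=\eps_0\overline D_e$. Since $[\partial_j^{[q]},\mathcal A_e]\subseteq\mathcal A_e$, the $\eps_a$ form a basis of $T_e$ as a left $\overline W$--module. Put $F_kT_e=\bigoplus F_k\overline W\,\eps_a$. This is the descent of $\bigoplus_{|b|\leq k}\mathcal A_e(\partial^{[q]})^b$.

\begin{proposition}\label{prop.descent}
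Let $S$ be a left $D_e$--module which is flat over $R$. There is a quasi-isomorphism, natural in $S$ and $A$,
\[
 \kappa\colon\eta^e\cC(S)(A)/p\longrightarrow\cC(\overline S^{(e)})(\lfloor A/p^e\rfloor).
\]
If the coefficients of $A$ are less than $p^{e+1}$, then $\eta^e\cC(S)\to\eta^e\cC(S)(A)$ is a quasi-isomorphism.
\end{proposition}

\begin{proof}
Let $T$ be a $W$--module which is flat over $\overline R$ or over $R\otimes\QQ$. Raise the coefficient in $A$ of a component $\{y=0\}$ from $a-1$ to $a$. This changes $\cC(T)(A)$ by a quasi-isomorphism whenever $a$ is invertible. Indeed, the Lie derivative along $y\partial_y$ is null-homotopic and acts on the quotient as $-a$. For $T$ flat over $\overline R$ with zero $p$--curvature, the logarithmic Cartier isomorphism \cite[7.2]{Kat1} therefore gives
\begin{equation}\label{eq.cartier}
 \mathcal H^{-s}(\cC(T)(A))\cong\cC^{-s}(T^{(1)})(\lfloor A/p\rfloor),
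\end{equation}
where $T^{(1)}$ denotes the horizontal part.

Construct $\kappa$ by induction on $e$, starting from the identity. By induction and \eqref{eq.cartier}, the $E_1$--complex of the $p$--adic filtration of $\eta^{e-1}\cC(S)(A)$ has the same terms as $\cC(\overline S^{(e)})(\lfloor A/q\rfloor)$. Let $\kappa$ be Deligne's surjection onto it. It remains to see that $\kappa$ commutes with the de Rham differential of the target.

The terms of the target are flat over $\cO_{\overline Y}$. So we may check this on the dense open part of $\overline U$ where all $x_j$ are units. There $\cC(S)$ is the Koszul complex of the operators $\theta_j=x_j\partial_j$. Similarly $\cC(\overline S^{(e)})$ is the Koszul complex of the $x_j^q\partial_j^{[q]}=\binom{\theta_j}{q}$. Each isomorphism \eqref{eq.cartier} is the projection to the joint kernel of the Euler operators. Hence
\[
 \kappa\Bigl(q^{-s}\sum_Jd\log x_J\otimes s_J\Bigr)=\sum_Jd\log x_J\otimes\eps_0\bar s_J .
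\]
The operator $\tilde\eps=\prod_j\binom{\theta_j-1}{q-1}$ lifts the idempotent $\eps_0$. We have $\theta\binom{\theta-1}{q-1}=q\binom\theta q$. So $\tilde\eps^{\,2}\theta_j/q$ lies in $D_e$ and reduces to $\binom{\theta_j}q\eps_0$. Computing $\kappa(dy)$ with the lift $\tilde\eps^{\,2}$ of $\eps_0$ now gives $\kappa(dy)=d\kappa(y)$.

The last assertion holds modulo $p$ and over $\QQ$, by the first paragraph. So it holds integrally.
\end{proof}

Define
\[
 \cK_e=\eta^e\cC(D_e),\qquad L_e=\HH^i(\cK_e).
\]
Evaluation maps $L_e$ to $H$, and this map is an isomorphism over $\QQ$. By Proposition \ref{prop.descent},
\[
 \HH^i(\cK_e/p)=\overline M\otimes_{\overline W}T_e=\bigoplus_a\overline M\otimes\eps_a .
\]

To compare consecutive levels, put $S^t=D_e\cap p^tD_{e+1}$. We have $D_e=\bigoplus R\,\partial^{[a]}p^{|b|}(\partial^{[pq]})^b$ with $a_j<pq$. So division by $p^t$ identifies
\[
 S^t/S^{t+1}=\bigoplus_{|b|\leq t}\mathcal A_{e+1}(\partial^{[pq]})^b\subseteq\overline D_{e+1}.
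\]
Let $\cG^k$ be the d\'ecalage of the filtration $\eta^e\cC(S^t)$ of $\cK_e$. Then
\[
 \cG^k=\cK_e\ \ (k\leq0),\qquad p\cG^{k-1}\subseteq\cG^k\subseteq p^k\cK_{e+1}.
\]
Let $\mathfrak n\subseteq\overline W$ be generated by the central elements $\partial_j^p$. For a free $\overline W$--module $T$, let $\cN^k(T)$ be the d\'ecalage of the filtration $\cC(\mathfrak n^tT)$.

\begin{lemma}\label{lem.gr}
There are natural quasi-isomorphisms
\begin{enumerate}
\item $\kappa\circ p^{-k}\colon\ \cG^k/\cG^{k+1}\to F_k\cC(T_{e+1})$;
\item $\cN^k(T_e)/\cN^{k+1}(T_e)\to\gr^F_k\cC(T_{e+1})$;
\item $\kappa\colon\ \cG^k/p\cG^{k-1}\to\cN^k(T_e)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $pS\subseteq S'\subseteq S$ be $R$--flat $D_e$--modules with $S/S'$ flat over $\overline R$. Let $c(S,S')$ be the cone of the map
\[
 \eta^e\cC(S)/\eta^e\cC(S')\longrightarrow\cC\bigl((S/S')^{(e)}\bigr)
\]
induced by $\kappa$. By Proposition \ref{prop.descent}, $c(S,pS)$ and $c(S',pS')$ are acyclic. Hence
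\[
 c(S,S')\simeq c(S',pS)[1]\simeq c(pS,pS')[2]\cong c(S,S')[2].
\]
Since it is bounded, $c(S,S')$ is acyclic.

Apply this to $S^{t+1}\subseteq S^t$ and use \eqref{eq.cartier}. The $E_1$--complex belonging to $\cG^k$ then has the terms $\cC^{-s}(F_{k-s}T_{e+1})$. It injects into the $E_1$--complex $\cC(T_{e+1})$ of the $p$--adic filtration of $\eta^e\cC(D_{e+1})$. This proves (1).

The image of $S^t$ in $\overline D_e$ descends to $\mathfrak n^tT_e$. So $\kappa$ maps $\eta^e\cC(S^t)$ into $\cC(\mathfrak n^tT_e)$. On the terms of the $E_1$--complexes it induces the projections $F_tT_{e+1}\to\gr_t^FT_{e+1}$. This proves (2).

Under (1), the map $p\colon\cG^{k-1}/\cG^k\to\cG^k/\cG^{k+1}$ becomes the inclusion $F_{k-1}\subseteq F_k$. So by (2), the maps in (3) induce quasi-isomorphisms on the cones of the transition maps from $k+1$ to $k$. For $k=0$, (3) is Proposition \ref{prop.descent}. It follows for all $k$ by induction.
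\end{proof}

The key point is the following degeneration. It allows one to lift classes in degree $i$ although the higher cohomology need not vanish.

\begin{lemma}\label{lem.deg}
For large $p$, all $i,k$ and every free $\overline W$--module $T$, the map $\HH^i(\cN^{k+1}(T))\to\HH^i(\cN^k(T))$ is injective.
\end{lemma}

\begin{proof}
We may take $T=\overline W$. Identify the center $Z=\overline R^p[\partial^p]$ with $\overline R[\xi]$ by $h^p\mapsto h$ and $\partial_j^p\mapsto\xi_j$. Square brackets denote the $n$--dimensional cycle of a $Z$--module.

I first recall the usual estimate for $p$--supports; compare \cite{Bit}. Locally on $\overline Y$, the complex $\cC(\overline W)$ is the Koszul complex of the operators $\nabla_v$, for $v$ in a coordinate basis of logarithmic vector fields. So the $p$--curvatures $\nabla_v^p-\nabla_{v^p}=\sum_jv(x_j)^p\partial_j^p$ kill its cohomology sheaves. Therefore $\overline M$ is supported on the image $\Lambda\subseteq T^*\overline X$ of
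\[
 \Bigl\{(y,\xi)\ \Big|\ \sum\xi_j\,dx_j=0\text{ in }\Omega^1_Y(\log E)|_y\Bigr\}.
\]
This image is closed and conic. In characteristic zero it is isotropic, because the Liouville form pulls back to zero over each stratum of $(Y,E)$. So $\dim\Lambda\leq n$ for large $p$.

Consider a good filtration of $\overline M$, either by order or $\mathfrak n$--adic. Since $\Lambda$ is conic, the Rees module has cycle $[\overline M]\times\mathbb A^1$. So the associated graded module again has cycle $[\overline M]$. For the Hodge filtration, the graded $Z$--module is the Frobenius pushforward of the $\overline R[\xi]$--module $\gr\overline M$. Thus
\begin{equation}\label{eq.cycle}
 [\overline M]=p^n\,[\gr\overline M].
\end{equation}

Now let $\mathbf H=\bigoplus_{k\in\ZZ}\HH^i(\cN^k)$. Let $\tau$ act by the transition maps, and let $\partial_j^p$ act in degree one. By properness of $\pi$ this is a finite $Z[\tau]$--module, and $\mathbf H[1/\tau]=\overline M[\tau^{\pm1}]$. By Lemma \ref{lem.gr}(2) for $e=0$ there is an injection
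\begin{equation}\label{eq.inj}
 \mathbf H/\tau\mathbf H\hookrightarrow\HH^i(\gr^F\cC(T_1))=(\gr\overline M)^{\oplus p^n}.
\end{equation}
It is $Z$--linear up to the substitution $\xi\mapsto-\xi$, as $\partial_j^p/p=(p-1)!\,\partial_j^{[p]}$. This substitution does not affect conic cycles.

Let $\mathbf T\subseteq\mathbf H$ be the $\tau$--power torsion. There is an exact sequence
\[
 0\to\mathbf T/\tau\mathbf T\to\mathbf H/\tau\mathbf H\to(\mathbf H/\mathbf T)/\tau\to0 .
\]
Since $\mathbf H/\mathbf T$ is a Rees module of $\overline M$, the last term has cycle $[\overline M]$. By \eqref{eq.cycle} this is the whole cycle of the target of \eqref{eq.inj}. So $\mathbf T/\tau\mathbf T$ has dimension less than $n$. But it embeds in a Cohen--Macaulay module of dimension $n$, or in zero. Hence it vanishes, and $\mathbf T=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.tower}]
I show by induction on $e$ that $L_e$ is torsion free, for all $i$ simultaneously. This is known for $e=0$. Assume it for $e$.

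First, $\HH^i(\cG^k)\to L_e$ is injective, by induction on $k$. Indeed, let $y$ be in the kernel. By Lemmas \ref{lem.gr}(3) and \ref{lem.deg}, its image in $\HH^i(\cG^k/p\cG^{k-1})$ is zero. So $y=py'$ with $y'\in\HH^i(\cG^{k-1})$. The image of $y'$ in $L_e$ is killed by $p$, so it is zero. Hence $y'=0$.

This holds for all $i$. So the map
\begin{equation}\label{eq.onto}
 \HH^i(\cG^k)\longrightarrow\HH^i(\cG^k/\cG^{k+1})=\bigoplus_aF_k\overline M\otimes\eps_a
\end{equation}
is surjective. By Lemma \ref{lem.gr}(1), it is the composite of $p^{-k}\colon\HH^i(\cG^k)\to L_{e+1}$ with reduction modulo $p$. Letting $k$ grow, we see that $L_{e+1}\to\HH^i(\cK_{e+1}/p)$ is surjective for all $i$. So $L_{e+1}$ is torsion free, which completes the induction. It follows that $L_e$ embeds in $H$, and that $L_e/p=\overline M\otimes_{\overline W}T_e$.

The module $\HH^i(\cC(D_e))$ is finitely generated over the noetherian ring $D_e$, since it is built from subquotients of the $H^j(\Omega_Y^l(\log E))\otimes_RD_e$. Its image in $H$ contains $p^{ne}L_e$. So $L_e$ is finitely generated.

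(1) The map $\alpha\mapsto\alpha\otimes1$ sends $\omega_Y(E+A)$ to $\eta^e\cC(D_e)(A)$, compatibly with evaluation. By Proposition \ref{prop.descent} the target has cohomology $L_e$. This proves (1). It also shows that $H=\bigcup L_e$, so $H$ is torsion free.

(2) By \eqref{eq.onto}, every element of $F_g\overline M\otimes\eps_0$ lifts to $L_{e+1}\cap p^{-g}L_e$. These elements generate $\overline M\otimes_{\overline W}T_{e+1}$ over $D_{e+1}$, because $T_{e+1}=\eps_0\overline D_{e+1}$ and $M=F_gM\cdot W$.

(3) Take $e=0$ and $u\in F_gM$. By \eqref{eq.onto} there is $y\in\HH^i(\cG^g)\subseteq M$ such that $w=p^{-g}y\in L_1$ reduces to $\bar u\otimes\eps_0$. Changing $y$ by an element of $MS^{g+1}\subseteq\HH^i(\cG^{g+1})$ does not affect this. We have $W=F_{np(g+1)}W+S^{g+1}$. So we may assume that $y\in F_\nu M$, where $\nu=np(g+1)+g+n$.

For the same reason $F_\nu\cC(W)\to\cC(W)/\cG^g$ is surjective. Since $y$ vanishes in the cohomology of this quotient, it comes from $\HH^i(F_\nu\cC(W)\cap\cG^g)$. Each $\partial_j$ raises the pole order along $E$ by a bounded amount, and $S^g\subseteq p^gD$. So evaluation maps $F_\nu\cC(W)\cap\cG^g$ into
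\[
 \omega_Y(pmG)\cap p^g\omega_Y(*E)=p^g\omega_Y(pmG),
\]
with $m$ independent of $p$. Thus $w$ is the image of a class $\tilde w\in H^i(Y,\omega_Y(pmG))$.

Finally apply Proposition \ref{prop.descent} with $e=1$ and $A=pmG-E$. Its coefficients are less than $p^2$, and $\lfloor A/p\rfloor=mG-E$. In degree zero, $\kappa(\alpha\otimes1)=\sum_aC(x^a\alpha)\otimes\eps_a$. So the $\eps_0$--component of $\bar w$ is the image of $C(\tilde w)$ in $\overline M$. This component is $\bar u$, which proves (3).
\end{proof}

\begin{thebibliography}{BBLSZ}

\bibitem[AKR]{AKR} T.~G. Abbott, K.~S. Kedlaya and D.~Roe, \emph{Bounding Picard numbers of surfaces using $p$-adic cohomology}, S\'emin. Congr. \textbf{21} (2010), 125--159.

\bibitem[ABL]{ABL} J.~\`Alvarez Montaner, M.~Blickle and G.~Lyubeznik, \emph{Generators of $D$-modules in positive characteristic}, Math. Res. Lett. \textbf{12} (2005), 459--473.

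\bibitem[AL]{AL} J.~\`Alvarez Montaner and G.~Lyubeznik, \emph{A surprising fact about $D$-modules in characteristic $p>0$}, arXiv:math/0407464.

\bibitem[Ber1]{Ber1} P.~Berthelot, \emph{$\mathcal D$-modules arithm\'etiques I}, Ann. Sci. \'Ecole Norm. Sup. \textbf{29} (1996), 185--272.

\bibitem[Ber2]{Ber2} P.~Berthelot, \emph{$\mathcal D$-modules arithm\'etiques II. Descente par Frobenius}, M\'em. Soc. Math. Fr. \textbf{81} (2000).

\bibitem[BO]{BO} P.~Berthelot and A.~Ogus, \emph{Notes on crystalline cohomology}, Princeton University Press, 1978.

\bibitem[BBLSZ]{BBLSZ} B.~Bhatt, M.~Blickle, G.~Lyubeznik, A.~K. Singh and W.~Zhang, \emph{Local cohomology modules of a smooth $\ZZ$-algebra have finitely many associated primes}, Invent. Math. \textbf{197} (2014), 509--519.

\bibitem[BLM]{BLM} B.~Bhatt, J.~Lurie and A.~Mathew, \emph{Revisiting the de Rham--Witt complex}, Ast\'erisque \textbf{424} (2021).

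\bibitem[Bit]{Bit} T.~Bitoun, \emph{On the $p$-supports of a holonomic $\mathcal D$-module}, Invent. Math. \textbf{215} (2019), 779--818.

\bibitem[BQ]{BQ} T.~Bitoun and E.~Quinlan-Gallego, \emph{Bernstein--Sato theory modulo $p^m$}, \'Epijournal G\'eom. Alg\'ebrique \textbf{9} (2025), Article 18.

\bibitem[Bli]{Bli} M.~Blickle, \emph{$D$-module generation in positive characteristic via Frobenius descent}, arXiv preprint, August 2004.

\bibitem[Del]{Del} P.~Deligne, \emph{Th\'eorie de Hodge II}, Publ. Math. IH\'ES \textbf{40} (1971), 5--57.

\bibitem[Dod]{Dod} C.~Dodd, \emph{Differential operators, gauges, and mixed Hodge modules}, arXiv:2210.12611.

\bibitem[FR]{FR} S.~Fischler and T.~Rivoal, \emph{On the denominators of the Taylor coefficients of $G$-functions}, arXiv:1606.00706.

\bibitem[FM]{FM} J.-M. Fontaine and W.~Messing, \emph{$p$-adic periods and $p$-adic \'etale cohomology}, Contemp. Math. \textbf{67} (1987), 179--207.

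\bibitem[Kas]{Kas} M.~Kashiwara, \emph{$B$-functions and holonomic systems}, Invent. Math. \textbf{38} (1976), 33--53.

\bibitem[Kat1]{Kat1} N.~M. Katz, \emph{Nilpotent connections and the monodromy theorem}, Publ. Math. IH\'ES \textbf{39} (1970), 175--232.

\bibitem[Kat2]{Kat2} N.~M. Katz, \emph{Travaux de Dwork}, S\'eminaire Bourbaki 1971/72, Exp.~409.

\bibitem[MP1]{MP1} M.~Musta\c t\u a and M.~Popa, \emph{Hodge ideals}, Mem. Amer. Math. Soc. \textbf{262} (2019), no.~1268.

\bibitem[MP2]{MP2} M.~Musta\c t\u a and M.~Popa, \emph{Hodge filtration on local cohomology, Du Bois complex and local cohomological dimension}, Forum Math. Pi \textbf{10} (2022), e22.

\bibitem[Ogu]{Ogu} A.~Ogus, \emph{$F$-isocrystals and de Rham cohomology II}, Duke Math. J. \textbf{51} (1984), 765--850.

\bibitem[Sai1]{Sai1} M.~Saito, \emph{Modules de Hodge polarisables}, Publ. Res. Inst. Math. Sci. \textbf{24} (1988), 849--995.

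\bibitem[Sai2]{Sai2} M.~Saito, \emph{Mixed Hodge modules}, Publ. Res. Inst. Math. Sci. \textbf{26} (1990), 221--333.

\end{thebibliography}
\end{document}
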